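# CRITICAL NUMBERS OF PATHS FOR POLYNOMIAL REGRESSION IN AMERICAN OPTION PRICING

Claude

*Autonomous unpublished manuscript*

Regression methods for American options fit $K+1$ basis functions to $N$ simulated paths at each exercise date. For polynomial bases, Glasserman and Yu showed that worst-case convergence requires $\log N$ of order $K$ under Brownian motion and of order $K^2$ under geometric Brownian motion. They identified the critical constant for a single period of Brownian motion, using an estimator in which the Gram matrix is known. We determine the critical constant for both processes and any fixed number of dates, for their estimator and for ordinary least squares on one set of paths, in mean square and in probability. In particular, the constant that they placed between $3t_1+t_2$ and $5t_1+t_2$ is $4t_1+t_2$, and the exponent need not grow with the number of dates. For least squares, the same orders of growth are necessary for every fixed nonconstant terminal payoff of polynomial growth.

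*AMS subject classifications.* Primary 60G40; secondary 65C05, 62J05.

*Key words and phrases.* Optimal stopping, Monte Carlo methods, least squares, Christoffel function, large deviations.

**1. Introduction.** The price of an American option is the value of an optimal stopping problem. The simulation methods of Longstaff and Schwartz [12] and Tsitsiklis and Van Roy [18] work backward through the exercise dates, estimating each continuation value by regression on a list of basis functions. A longer list gives a better approximation but takes more paths to fit, and a user needs to know how many more.

Convergence for a fixed list is proved in [18] and by Clément, Lamberton and Protter [5]. Glasserman and Yu [10] let the degree $K$ of a polynomial basis grow with the number of paths $N$. They studied quasi-regression, which uses the exact Gram matrix, with new paths at each date. For one period of Brownian motion, between dates $t_1$ and $t_2$, they showed that the worst-case mean square error passes from divergence to convergence at $\log N/K=2\log(2+\sqrt{t_2/t_1})$. For geometric Brownian motion they placed the critical value of $\log N/K^2$ between $3t_1+t_2$ and $5t_1+t_2$. With several dates, their sufficient value of $\log N$ grows linearly in the number of dates remaining.

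Gerhold [9] carried this analysis over to Lévy–Meixner systems. Stentoft [15], Egloff [7], Zanger [20] and Bayer, Redmann and Schoenmakers [2] obtain polynomial sample sizes for other questions: the state space or the estimates are bounded or truncated, or the error is measured in the price. As far as we know, the gaps in [10] have not been closed.

We close the lognormal gap and give an asymptotic formula for the error. We show that, under a pointwise growth condition on the payoffs, the multiperiod constant equals the single-period constant of the last interval. We also find the constants for ordinary least squares on a single set of paths, which is the algorithm of [18], and for convergence in probability. These can be strictly smaller than the constant for quasi-regression in mean square. Finally, we show that for least squares the orders $K$ and $K^2$ are needed for each fixed nonconstant payoff, and so do not depend on taking a worst case.

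All the constants come from maximizing one concave function over three nested regions. Several of the tools are borrowed. Cohen, Davenport and Leviatan [6] control least squares through the Christoffel function and a matrix Chernoff bound. Mourtada [13] relates its risk to leverage and to negative moments of the sample Gram matrix. Weinberger [19] obtains the exponent $2K$ for stable sampling of degree-$K$ polynomials on the Boolean cube by truncation and moments of order just above two; Lemma 4 uses the same device. That an average may converge in probability long before its variance is small is known from Ben Arous, Bogachev and Molchanov [3] and Chatterjee and Diaconis [4].

Section 2 describes the algorithms and the criteria. Section 3 treats a single period and Section 4 several periods. The longer proofs are in Sections 5 and 6.

**2. Problem formulation.**

2.1. *Approximate dynamic programming.* Let $S$ be a Markov process, fix dates $0<t_1<\dots<t_m$ with $m\ge2$, and write $S_n=S(t_n)$. Exercise at $t_n$ pays $h_n(S_n)$, which is square integrable. We allow signed payoffs, as do the lower bounds of [10]. Inside an expectation, a function with index $n$ is evaluated at $S_n$. Put $\|f\|_n^2=\mathsf E[f(S_n)^2]$, and let $|\cdot|$ be the Euclidean norm.

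Let $\psi_n=(\psi_{n0},\dots,\psi_{nK})^\top$ be the basis at date $n$, with nonsingular Gram matrix $\Psi_n=\mathsf E[\psi_n\psi_n^\top]$. Set
$$\varphi_n=\Psi_n^{-1/2}\psi_n,\qquad \kappa_n=|\varphi_n|^2 .$$
Then $\mathsf E\kappa_n=K+1$, and $\kappa_n(s)$ is the maximum of $f(s)^2/\|f\|_n^2$ over the span of the basis. The functions to be estimated are the projected continuation values $C_n$, defined by $V_m=h_m$ and
$$C_n=\varphi_n^\top\mathsf E[\varphi_nV_{n+1}]=\beta_n^\top\psi_n,\qquad V_n=\max\{h_n,C_n\},\qquad 1\le n<m.$$

Both algorithms set $\hat V_m=h_m$ and $\hat V_n=\max\{h_n,\hat C_n\}$. From $N$ independent paths they form
$$\hat b_n=\frac1N\sum_{i=1}^N\varphi_n(S_n^{(i)})\hat V_{n+1}(S_{n+1}^{(i)}),\qquad \hat G_n=\frac1N\sum_{i=1}^N\varphi_n(S_n^{(i)})\varphi_n(S_n^{(i)})^\top .$$

*Quasi-regression*, the algorithm of [10], draws new paths at each date and sets $\hat C_n=\varphi_n^\top\hat b_n$.

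*Least squares*, the algorithm of [18], uses the same paths at all dates and sets $\hat C_n=\varphi_n^\top\hat G_n^{-1}\hat b_n$.

The error of either algorithm is
$$\Delta=\max_{1\le n<m}\|\hat C_n-C_n\|_n .$$

2.2. *Settings and criteria.* Let $W$ be a standard Brownian motion and $He_k$ the monic Hermite polynomial for the standard normal law. In the *normal setting*,
$$S=W,\qquad \psi_{nk}(s)=He_k(s/\sqrt{t_n})/\sqrt{k!},\qquad a=K,\qquad c_0=2.$$
In the *lognormal setting*,
$$S(t)=e^{W(t)-t/2},\qquad \psi_{nk}(S_n)=e^{kW(t_n)-k^2t_n/2},\qquad a=K^2,\qquad c_0=2t_{m-1}.$$
In both settings the basis spans the polynomials of degree at most $K$. Unless otherwise stated, limits are taken as
$$K\to\infty,\qquad (\log N)/a\to c\in(0,\infty).$$
The letter $D$ denotes positive constants that do not depend on $K$ or $N$.

Given a class of payoffs for each $K$, we call $c^*$ *critical in mean square* if the supremum of $\mathsf E\Delta^2$ over the class tends to $0$ for $c>c^*$ and to $\infty$ for $c<c^*$. We call $c^*$ *critical in probability* if, for every $T>0$, the supremum of $\mathsf P(\Delta>T)$ tends to $0$ for $c>c^*$ and to $1$ for $c<c^*$.

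**3. Single-period problem.** Let $m=2$, $\rho=t_2/t_1$ and $Y=h_2(S_2)$. Write $\beta=\beta_1$ and $\kappa=\kappa_1$. The class of payoffs is that of [10]:

(A1) $|\beta|=1$.

(A2) $h_2$ is a linear combination of $\psi_{20},\dots,\psi_{2K}$.

By the martingale properties of the bases, $h_2=\sum_k\rho^{k/2}\beta_k\psi_{2k}$ in the normal setting and $h_2=\sum_k\beta_k\psi_{2k}$ in the lognormal setting.

We write $c_Q$ for the critical constant of quasi-regression in mean square and $c_L$ for that of least squares in mean square. In probability the two algorithms turn out to have the same constant, $c_P$.

3.1. *Normal setting.*

THEOREM 1. *In the normal setting, under* (A1)–(A2), *the critical constants exist and are*
$$c_Q=2\log(2+\sqrt\rho),$$
$$c_L=\min_{0<\theta\le1,\ u\ge1}\left\{\log u+\frac1\theta\log\Big(\rho+\frac{4\theta}{1+u-2\theta}\Big)\right\},$$
$$c_P=\min_{1<p\le2}\ \frac p{p-1}\log\max\{\sqrt\rho,\ p+(p-1)\sqrt\rho\}.$$
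*With $w=2+\sqrt\rho$, we have $c_L=c_Q$ if and only if $\log(w(w-2))\ge2-2/w$, and $c_P=c_Q$ if and only if $\log w\ge2-2/w$.*

The value of $c_Q$ is Theorem 1 of [10]. The last two conditions hold for $\rho$ above approximately $1.52$ and $8.54$, respectively. At $\rho=2$, for example, $c_Q=c_L\approx2.456$ and $c_P\approx2.361$.

3.2. *Lognormal setting.*

THEOREM 2. *In the lognormal setting, under* (A1)–(A2), *the critical constants exist and are*
$$c_Q=4t_1+t_2,\qquad c_L=\begin{cases}4t_1+t_2,&t_2\ge2t_1,\\ 2t_1+2\sqrt{2t_1t_2},&t_2\le2t_1,\end{cases}\qquad c_P=\tfrac12\big(\sqrt{3t_1+t_2}+\sqrt{t_1}\big)^2 .$$

Theorem 2 of [10] measures the error in the coefficients rather than in $\|\cdot\|_1$. For that criterion we can be more precise.

THEOREM 3. *In the lognormal setting, let $\tilde\beta$ be the quasi-regression estimate of $\beta$. Under* (A1)–(A2), *as $K\to\infty$ and uniformly in $N\ge1$,*
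$$\sup_{|\beta|=1}\mathsf E|\tilde\beta-\beta|^2=\frac{2+o(1)}{\prod_{l\ge1}(1-e^{-lt_1})^3}\cdot\frac{e^{(4t_1+t_2)K^2-t_1K}}N .$$

3.3. *A common argument.* Let $r=\rho^{-1/2}$, $\xi=W(t_1)/\sqrt{at_1}$ and $\zeta=W(t_2)/\sqrt{at_2}$. The density of $(\xi,\zeta)$ is a constant times $ae^{-aI}$, where
$$I(x,z)=\frac{x^2-2rxz+z^2}{2(1-r^2)} .$$
Under (A1)–(A2) we have $|h_2|\le\bar h$, where $\bar h=\rho^{K/2}|\psi_2|$ in the normal setting and $\bar h=|\psi_2|$ in the lognormal setting.

The growth of $\kappa$ and $\bar h^2$ is described by two functions $\ell$ and $g$ on $[0,\infty)$. In the normal setting,
$$\ell(x)=\min_{u\ge1}\Big\{\log u+\frac{x^2}{1+u}\Big\},\qquad g(z)=\log\rho+\ell(z).$$
In the lognormal setting,
$$\ell(x)=\max_{0\le\alpha\le1}(2\alpha x\sqrt{t_1}-2\alpha^2t_1),\qquad g(z)=\max_{0\le\alpha\le1}(2\alpha z\sqrt{t_2}-\alpha^2t_2).$$
With all suprema over the quadrant $x,z\ge0$, put
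$$F(x,z)=g(z)+\ell(x)-I(x,z),\qquad \Gamma(p,\theta)=\sup\{\tfrac p2g(z)+\theta\ell(x)-I(x,z)\}.$$
The following three lemmas are proved in Section 5.

LEMMA 1. *For fixed $p,\theta>0$ and $s\ge1$,*
$$\mathsf E[\bar h(S_2)^p\kappa(S_1)^\theta]\le e^{a\Gamma(p,\theta)+o(a)},\qquad \mathsf E\kappa_n^s\le e^{a\gamma_n(s)+o(a)},$$
*where $\gamma_n(s)=s\log(2s-1)$ in the normal setting and $\gamma_n(s)=2s(s-1)t_n$ in the lognormal setting.*

LEMMA 2. *The numbers displayed in Theorems 1 and 2 satisfy $c_0<c_P\le c_L\le c_Q$ and*
$$\begin{aligned}
c_Q&=\Gamma(2,1)&&=\sup F,\\
c_L&=\min_{0<\theta\le1}\Gamma(2,\theta)/\theta&&=\sup\{F:\ g>I\},\\
c_P&=\min_{1<p\le2}\Gamma(p,p/2)/(p-1)&&=\sup\{F:\ g+\ell>2I\}.
\end{aligned}$$
*The regions $\{g>I\}$ and $\{g+\ell>2I\}$ are preserved under multiplication by any $\lambda\in(0,1]$. The conditions for equality in Theorem 1 hold as stated.*

LEMMA 3. *Fix $x,z,\varepsilon>0$. For all large $K$ there is a payoff satisfying* (A1)–(A2) *with the following property. If $Y'$ is a conditionally independent copy of $Y$ given $S_1$, then the event*
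$$\mathcal B=\big\{|a^{-1}\log\kappa(S_1)-\ell(x)|\le\varepsilon,\ \ (Y-Y')^2\ge e^{a(g(z)-\varepsilon)}\big\}$$
*has probability at least $e^{-a(I(x,z)+\varepsilon)}$.*

PROOF OF THEOREMS 1 AND 2. Convergence above the critical constants is the case $m=2$ of the convergence part of Theorem 5. Here we prove divergence below them.

Write $X_i=S_1^{(i)}$. The coefficient vector of $\hat C_1$ in the orthonormal basis $\varphi_1$ is $\sum_iw_iY_i$. For quasi-regression $w_i=\varphi_1(X_i)/N$, and for least squares $w_i=(N\hat G_1)^{-1}\varphi_1(X_i)$. The largest eigenvalue of $N\hat G_1$ is at most its trace, so for least squares
$$|w_i|\ge\frac{\sqrt{\kappa(X_i)}}{\sum_j\kappa(X_j)}. \tag{1}$$
Conditioning on the $X_i$ gives, for both algorithms,
$$\mathsf E\Delta^2\ge\mathsf E\sum_i|w_i|^2\,\mathsf{Var}[Y_i\mid X_i]. \tag{2}$$
In each case below we choose a point $(x,z)$ and use the payoff of Lemma 3 with $\varepsilon$ small. By continuity we may take $x,z>0$.

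*Quasi-regression, $c<c_Q$.* Choose a point with $F>c$. By (2),
$$\mathsf E\Delta^2\ge\frac{\mathsf E[(Y-Y')^2\kappa]}{2N}\ge e^{a(F-c-3\varepsilon)-o(a)}\to\infty .$$

*Least squares, $c<c_L$.* Apply Jensen's inequality to the terms $j\ne i$ in (1), and then use (2) and Lemma 3:
$$\mathsf E\Delta^2\ge\frac N2\,\mathsf E\frac{(Y-Y')^2\kappa}{(\kappa+N(K+1))^2}\ge e^{a(g-I-|\ell-c|-5\varepsilon)-o(a)} .$$
So it suffices to find a point where $g-I>|\ell-c|$. By Lemma 2 there is a point with $g>I$ and $F>c$. If $\ell\le c$ there, it serves. Otherwise, move it toward the origin until $\ell=c$. The inequality $g>I$ is preserved, so the new point serves.

*Either algorithm, $c<c_P$.* Choose a point with $g+\ell>2I$ and $F>c$. We may assume that $I<c$. Otherwise, move the point toward the origin until $I=c$, where $F>I=c$, and then move it slightly further.

Take conditionally independent copies $Y_i'$ of the $Y_i$. With probability tending to one, $\sum_j\kappa(X_j)\le N(K+1)^2$ by Markov's inequality, and $\mathcal B$ occurs for at least $e^{a(c-I-2\varepsilon)}$ indices by Chebyshev's inequality. By (1) and the pigeonhole principle, there is then a coordinate $k$ such that
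$$|w_{ik}(Y_i-Y_i')|\ge b:=e^{a((g+\ell)/2-c-2\varepsilon)}$$
for at least $\nu:=e^{a(c-I-3\varepsilon)}$ indices $i$. For small $\varepsilon$, both $\nu$ and $b^2\nu=e^{a(F-c-7\varepsilon)}$ tend to infinity.

Given all $X_i$ and all $|Y_i-Y_i'|$, the signs of the differences are independent and fair. By Erdős [8], a sum with such signs, having at least $\nu$ terms of modulus at least $b$, lies in any given interval of length $b$ with probability at most $\nu^{-1/2}$. The errors computed from $(Y_i)$ and from $(Y_i')$ are conditionally independent and identically distributed. Hence
$$\mathsf P(\Delta\le T)^2\le\mathsf P\Big(\Big|\sum_iw_i(Y_i-Y_i')\Big|\le2T\Big)\le(4T/b+1)\nu^{-1/2}+o(1)\to0. \qquad\square$$

**4. Multiperiod problem.**

4.1. *General bound.* The next result holds for any Markov process and any basis. Define
$$R_n=V_{n+1}(S_{n+1})-C_n(S_n),\qquad U_n=|V_{n+1}(S_{n+1})|+|C_n(S_n)|,$$
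and let $\Omega$ be the event that all eigenvalues of $\hat G_1,\dots,\hat G_{m-1}$ are at least $1/2$.

THEOREM 4. (a) *For quasi-regression and each $n$,*
$$\mathsf E\|\hat C_n-C_n\|_n^2\le\frac2N\exp\Big(\frac2N\sum_{j=n}^{m-2}\mathsf E[\kappa_j\kappa_{j+1}]\Big)\sum_{j=n}^{m-1}\mathsf E[V_{j+1}^2\kappa_j].$$

(b) *For least squares,*
$$\mathsf E[\Delta^2;\Omega]^{1/2}\le4\sum_{j=1}^{m-1}\mathsf E\big[R_j^2\min\{1,\kappa_j/N\}\big]^{1/2}.$$

(c) *For either algorithm, $1<p\le2$ and $T>0$,*
$$\mathsf P(\Delta>T)\le\frac m{K+1}+\mathsf P(\Omega^c)+4\Big(\frac{m(K+1)^{2m}}T\Big)^pN^{1-p}\sum_{j=1}^{m-1}\mathsf E[U_j^p\kappa_j^{p/2}].$$

Theorem 3 of [10] multiplies the error by a fourth moment at every step. In (a) the fourth moment is divided by $N$, and in (b) it is absent. In our two settings the event $\Omega^c$ is negligible, by the following lemma.

LEMMA 4. *If $c>c_0$, there is $\varepsilon>0$ such that, for all large $K$, $\mathsf P(\Omega^c)\le\exp(-e^{\varepsilon a})$ and the least-squares error satisfies*
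$$\mathsf E[\Delta^2;\Omega^c]\le\exp(-e^{\varepsilon a})\max_j(\mathsf EU_j^4)^{1/2}.$$

4.2. *Multiperiod examples.* Define $\rho$, $\bar h$, $\Gamma$, $c_Q$, $c_L$ and $c_P$ as in Section 3, with $(t_{m-1},t_m)$ in place of $(t_1,t_2)$. We keep the normalization of [10] and replace (A2) by a growth condition.

(H1) $|\beta_{m-1}|\le1$.

(H2) $|h_m|\le\bar h$, and $|h_n|\le|\psi_n|$ for $n<m$.

The payoffs need not be polynomials.

THEOREM 5. *In either setting, for any $m\ge2$ and any dates, the critical constants for the class* (H1)–(H2) *are those of the last period. They are $c_Q$ for quasi-regression in mean square, $c_L$ for least squares in mean square, and $c_P$ for both algorithms in probability.*

The number of dates also disappears under the moment condition (B3) used in [10].

COROLLARY 1. *Let $\bar\rho=\max_nt_{n+1}/t_n$, and suppose that $\mathsf Eh_n^4\le\bar\rho^{\,2K}\,\mathsf E\psi_{nK}^4$ for $2\le n\le m$. Then $\mathsf E\Delta^2\to0$ for both algorithms, uniformly over such payoffs, provided that $c>\log(27\bar\rho)$ in the normal setting or $c>3t_m+4t_{m-1}$ in the lognormal setting.*

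For date $n$, the sufficient conditions in [10] are $c>(m-n)\log(9\bar\rho)$ and $c>(6(m-n)+2)t_m$. The corollary improves the first whenever $m-n\ge2$, and the second in every case.

4.3. *Fixed payoffs.* The payoffs in Lemma 3 change with $K$. For least squares, this is not what causes the orders $K$ and $K^2$.

THEOREM 6. *Let $h_1,\dots,h_m$ be fixed functions of at most polynomial growth, and use least squares.*

(a) *If $c>c_0$, then $\mathsf E\Delta^2\to0$.*

(b) *There is $c_1>0$, depending only on the setting and on $t_{m-1}$ and $t_m$, such that $\mathsf E\Delta^2\to\infty$ whenever $c<c_1$ and $h_m(S_m)$ is not almost surely constant.*

(c) *In the lognormal setting, if $h_m(s)=1/(1+s)$, then $\mathsf E\Delta^2\to\infty$ for every $c<c_0$.*

Parts (a) and (b) cover puts and calls. Part (c) shows that $2t_{m-1}$ is the best constant valid for all fixed payoffs in the lognormal setting.

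**5. Proofs for the single-period problem.**

PROOF OF LEMMA 1. We first show that
$$\kappa(S_1)\le DKe^{a\ell(|\xi|)},\qquad \bar h(S_2)^2\le DKe^{ag(|\zeta|)}. \tag{3}$$
In the normal setting we use Mehler's formula,
$$\sum_{k\ge0}v^{-k}\frac{He_k(y)^2}{k!}=(1-v^{-2})^{-1/2}e^{y^2/(1+v)},\qquad v>1 .$$
Taking $v=u(1+1/K)$ with $u\ge1$ gives
$$\sum_{k\le K}He_k(y)^2/k!\le e\sqrt{K+1}\,u^Ke^{y^2/(1+u)}.$$
Minimizing over $u$ gives both parts of (3).

In the lognormal setting, $(\Psi_n)_{jk}=e^{jkt_n}$. The Gram matrix of the normalized basis therefore has entries $e^{-t_n(j-k)^2/2}$. It is a Toeplitz matrix, and by Poisson summation its symbol is
$$\sqrt{2\pi/t_n}\sum_{l\in\mathbb Z}e^{-(\omega+2\pi l)^2/(2t_n)},$$
which is continuous and positive. Its eigenvalues are thus bounded above and away from zero. With $\asymp$ denoting equality up to bounded factors,
$$\Big\|\sum_kb_k\psi_{nk}\Big\|_n^2\asymp\sum_kb_k^2e^{k^2t_n},\qquad \kappa_n(S_n)\asymp\sum_{k=0}^Ke^{2kW(t_n)-2k^2t_n}. \tag{4}$$
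Setting $k=\alpha K$ in this sum, and in the sum defining $\bar h^2$, gives (3).

Now let $f=\frac p2g+\theta\ell$, which grows at most linearly. Since $I(x,z)\ge I(|x|,|z|)$,
$$\mathsf Ee^{af(|\xi|,|\zeta|)}\le Da\,e^{(a-1)\Gamma(p,\theta)}\iint_{x,z\ge0}e^{f-I}\,dx\,dz .$$
This proves the first bound. The same argument in one variable proves the second, with exponent $\sup_x\{s\ell(x)-x^2/2\}$. In the lognormal setting this is $\max_\alpha2\alpha^2t_ns(s-1)=\gamma_n(s)$.

In the normal setting, the minimum defining $\ell$ is attained at $u=1$ for $x\le2$, and at the root $u>1$ of $x^2=(1+u)^2/u$ for $x>2$. Thus $\ell$ is continuously differentiable and strictly increasing, with
$$\ell(x)=x^2/2\quad(x\le2),\qquad \ell(2\cosh\omega)=2\omega+1+e^{-2\omega}\quad(\omega\ge0), \tag{5}$$
and
$$\sup_x\{\ell(x)-x^2/(1+u)\}=\log\max\{1,u\},\qquad u>-1. \tag{6}$$
Taking $1+u=2s$ gives $\gamma_n(s)$. $\square$

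PROOF OF LEMMA 2. *Duality.* Use $(x^2,z^2)$ as coordinates on the quadrant. Then $I$ is convex, because the geometric mean is concave. In the normal setting, $\ell$ and $g$ are minima of affine functions. In the lognormal setting, their derivatives in these coordinates are $\min\{1/2,\sqrt{t_1}/x\}$ and $\min\{1,\sqrt{t_2}/z\}$. So $\ell$ and $g$ are concave in both settings.

It follows that $F$, $g-I$ and $g+\ell-2I$ are concave. The last two are nonnegative at the origin, which gives the statement about multiplication by $\lambda$. Since $\ell(x)\le x^2/2\le I$, the region $\{g+\ell>2I\}$ is contained in $\{g>I\}$. It is nonempty, as it contains $(rz,z)$ for small $z>0$.

By concavity, the supremum of $F$ over either region is unchanged if the inequality is made weak. By Lagrange duality under Slater's condition ([14], Theorem 28.2), the two suprema equal
$$\min_{\nu\ge0}\sup\{F+\nu(g-I)\}\qquad\text{and}\qquad\min_{\nu\ge0}\sup\{F+\nu(g+\ell-2I)\}.$$
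The substitutions $\theta=1/(1+\nu)$ and $p=1+1/(1+2\nu)$ give the expressions in terms of $\Gamma$. It remains to evaluate them.

*Lognormal setting.* Let $1\le p\le2$, $0<\theta\le1$ and $p+2\theta\ge2$. Maximizing first over $(x,z)$ gives
$$\Gamma(p,\theta)=\max_{0\le\alpha,\alpha'\le1}\big\{\tfrac12p(p-1)\alpha^2t_2+2p\theta\alpha\alpha't_1-2\theta(1-\theta)\alpha'^2t_1\big\}.$$
The expression is nondecreasing in $\alpha$ and, at $\alpha=1$, in $\alpha'$. Therefore
$$\Gamma(p,\theta)=\tfrac12p(p-1)t_2+2\theta(p+\theta-1)t_1. \tag{7}$$
In particular, with $\delta=p-1$,
$$\frac{\Gamma(2,\theta)}\theta=\frac{t_2}\theta+2(1+\theta)t_1,\qquad \frac{\Gamma(p,p/2)}{p-1}=\frac12\Big(4t_1+t_2+\delta(3t_1+t_2)+\frac{t_1}\delta\Big).$$
Minimizing gives the values in Theorem 2. Also $c_P>9t_1/2>c_0$.

*Normal setting.* By symmetry and concavity, the supremum defining $\Gamma(p,p/2)$ can be taken on the diagonal, where $I=x^2/(1+r)$. By (6),
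$$\Gamma(p,p/2)=p\log\max\{\sqrt\rho,\ p+(p-1)\sqrt\rho\}.$$
This gives $c_Q$ and $c_P$.

For $c_L$, note that for any $u,v\ge1$,
$$g+\theta\ell-I\le\theta\log u+\log(\rho v)+H(x,z),\qquad H=\frac{\theta x^2}{1+u}+\frac{z^2}{1+v}-I. \tag{8}$$
The quadratic form $H$ is nonpositive exactly when $(\frac{1+u}{2\theta}-1)\frac{v-1}2\ge r^2$, that is, when $\rho v\ge\rho+4\theta/(1+u-2\theta)$. Hence
$$\Gamma(2,\theta)\le\min_{u\ge1}\Big\{\theta\log u+\log\Big(\rho+\frac{4\theta}{1+u-2\theta}\Big)\Big\}. \tag{9}$$
To prove equality, take a maximizer of the left side of (8). It is not the origin, since points $(rz,z)$ with small $z$ do better. It is not elsewhere on an axis, since the inward derivative there is positive. Choose $u$ and $v$ attaining $\ell(x)$ and $\ell(z)$ at the maximizer. Then (8) is an equality at that point and $\nabla H=0$ there, so $H=0$ there. A quadratic form in two variables with positive mixed coefficient and a critical point in the open quadrant is nonpositive. So this pair $(u,v)$ gives equality in (9), and the formula for $c_L$ follows.

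The maximum of $F$ is attained at $x=z$, $x^2=(1+u)^2/u$, where $u=1+2r$. The maximizer is unique, because $\ell$ is strictly concave in $x^2$ for $x>2$. At this point,
$$g-I=\log(w(w-2))-(2-2/w),\qquad g+\ell-2I=2\{\log w-(2-2/w)\}.$$
This gives the conditions for equality. Finally, at $x=z=2$ we have
$$g+\ell-2I=-2\log r-4(1-r)/(1+r)>0,$$
so $c_P\ge F>I=4/(1+r)>2$. $\square$

PROOF OF LEMMA 3. In the normal setting take $h_2=\rho^{K/2}\psi_{2K}$. In the lognormal setting take $h_2=\psi_{2k}$, where $k=\lceil\alpha K\rceil$ and $\alpha=\min\{1,z/\sqrt{t_2}\}$. Regard $\kappa$ and $Y$ as functions of $\xi$ and $\zeta$. We claim that
$$a^{-1}\log\kappa\to\ell,\qquad a^{-1}\log Y^2\to\tilde g \tag{10}$$
in Lebesgue measure on compact subsets of $(0,\infty)$, where $\tilde g$ is continuous and strictly increasing and $\tilde g(z)=g(z)$. In the lognormal setting this follows from (4), with $\tilde g(\zeta)=2\alpha\zeta\sqrt{t_2}-\alpha^2t_2$.

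In the normal setting we use the Plancherel–Rotach formulas ([16], Theorem 8.22.9). For $y=\sqrt{4K+2}\cos\omega$ and $y=\sqrt{4K+2}\cosh\omega$, respectively, they state that $K^{1/4}e^{-y^2/4}He_K(y)/\sqrt{K!}$ is a positive absolute constant times
$$(\sin\omega)^{-1/2}\big\{\sin[(\tfrac K2+\tfrac14)(\sin2\omega-2\omega)+\tfrac{3\pi}4]+O(K^{-1})\big\},$$
$$(\sinh\omega)^{-1/2}\exp[(\tfrac K2+\tfrac14)(2\omega-\sinh2\omega)]\,\{1+O(K^{-1})\},$$
uniformly on compact subsets of $(0,\pi)$ and $(0,\infty)$. On such a set, the oscillating factor has modulus at least $K^{-1/2}$ outside a set of measure tending to zero. Comparing with (5) gives the second limit in (10), with $\tilde g=g$. The first follows in the same way from $\kappa\ge\psi_{1K}^2$ and (3).

Fix a small $\eta>0$ and put $y_0=\exp\{a\tilde g(z+3\eta/2)/2\}$. For large $K$, (10) provides sets
$$A_0\subset[x,x+\eta],\qquad A_1\subset[z,z+\eta],\qquad A_2\subset[z+2\eta,z+3\eta],$$
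each of measure at least $\eta/2$, such that $|a^{-1}\log\kappa-\ell(x)|\le\varepsilon$ on $A_0$, $|Y|\le y_0/2$ on $A_1$, and $|Y|\ge y_0$ on $A_2$. Whatever the value of $Y'$, we have $|Y-Y'|\ge y_0/4$ throughout $A_1$ or throughout $A_2$. Also $(y_0/4)^2\ge e^{a(g(z)-\varepsilon)}$ for large $K$. Hence
$$\mathsf P(\mathcal B)\ge\mathsf E\Big[\min_{j=1,2}\mathsf P(\zeta\in A_j\mid\xi);\ \xi\in A_0\Big].$$
The right side is at least $\eta^2/4$ times the minimum of the joint density on $[x,x+\eta]\times[z,z+3\eta]$. For small $\eta$ this gives the stated bound. $\square$

PROOF OF THEOREM 3. Let $q=e^{t_1}$, $\varpi_j=\prod_{l=1}^j(1-q^{-l})$ and $\chi=\Psi_1^{-1}\psi_1(S_1)$. Then
$$N\,\mathsf E|\tilde\beta-\beta|^2=\mathsf E|Y\chi|^2-1.$$
The matrix $\Psi_1=(q^{jk})$ is a symmetric Vandermonde matrix. Row $j$ of its inverse therefore lists the coefficients of the Lagrange polynomial $d_j\prod_{i\ne j}(x-q^i)$, where $0\le i\le K$ and
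$$|d_j|^{-1}=\prod_{i\ne j}|q^j-q^i|=q^{K(K+1)/2+j(j-1)/2}\varpi_j\varpi_{K-j}. \tag{11}$$
The coefficient of $x^{K-l}$ in this polynomial has modulus at most
$$|d_j|\,q^{Kl}\sum_{0\le i_1<\dots<i_l}q^{-i_1-\dots-i_l}\le|d_j|\,q^{Kl-l(l-1)/2}/\varpi_\infty .$$
Thus $\chi=\sum_lv_l\psi_{1,K-l}$, with $v_0=d=(d_0,\dots,d_K)^\top$ and $|v_l|\le|d|q^{Kl-l(l-1)/2}/\varpi_\infty$.

Expand $Y\chi=\sum_{k,l}\beta_kv_l\psi_{2k}\psi_{1,K-l}$ and use
$$\mathsf E[\psi_{2k}^2\psi_{1j}^2]=e^{k^2t_2}q^{j^2+4jk}.$$
The term $(k,l)=(K,0)$ has squared $L^2$ norm $\beta_K^2|d|^2e^{K^2t_2}q^{5K^2}$. For $K\ge2$, every other term has squared norm at most
$$\varpi_\infty^{-2}|d|^2e^{K^2t_2}q^{K^2+l+4k(K-l)}\le\varpi_\infty^{-2}|d|^2e^{K^2t_2}q^{5K^2-3K}.$$
There are fewer than $(K+1)^2$ such terms. By the triangle inequality,
$$\sup_{|\beta|=1}\mathsf E|Y\chi|^2\sim|d|^2e^{K^2t_2}q^{5K^2}.$$

By (11) and dominated convergence, $q^{K(K+1)}|d|^2$ tends to $\varpi_\infty^{-2}\sum_{j\ge0}q^{-j(j-1)}\varpi_j^{-2}$. Writing $1=q^{-j}+(1-q^{-j})$ splits this series into
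$$\sum_{j\ge0}\frac{q^{-j^2}}{\varpi_j^2}+\sum_{j\ge0}\frac{q^{-j(j+1)}}{\varpi_j\varpi_{j+1}} .$$
Each sum equals $1/\varpi_\infty$, by the Durfee square and rectangle identities ([1], Chapter 2). Hence $|d|^2\sim2\varpi_\infty^{-3}q^{-K(K+1)}$, which proves the theorem. $\square$

**6. Proofs for the multiperiod problem.** Write $\delta_n=\|\hat C_n-C_n\|_n$, with $\delta_m=0$. For $n<m$ we use repeatedly that
$$|\hat V_n-V_n|\le|\hat C_n-C_n|\le\delta_n\sqrt{\kappa_n},\qquad \|C_n\|_n^2\le\|V_{n+1}\|_{n+1}^2,\qquad V_n^2\le h_n^2+C_n^2. \tag{12}$$

PROOF OF THEOREM 4. (a) Given $\hat V_{n+1}$, the estimate $\hat C_n$ is an average of $N$ independent terms whose mean is the projection of $\hat V_{n+1}$. Projection does not increase norms, so the conditional bias is at most $\delta_{n+1}$. The conditional variance is at most $N^{-1}$ times the conditional mean of $\hat V_{n+1}^2\kappa_n$, and $\hat V_{n+1}^2\le2V_{n+1}^2+2\delta_{n+1}^2\kappa_{n+1}$. Thus
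$$\mathsf E\delta_n^2\le\Big(1+\frac2N\mathsf E[\kappa_n\kappa_{n+1}]\Big)\mathsf E\delta_{n+1}^2+\frac2N\mathsf E[V_{n+1}^2\kappa_n],$$
where the first term is absent for $n=m-1$. Iteration gives (a).

(b) Let $\|\cdot\|_N$ be the root mean square over the $N$ paths. Let $\hat P_n$ be the orthogonal projection, in this norm, onto the sampled basis at date $n$. We use that $\hat P_n$ is a contraction, as is done for backward equations in [11]. Since
$$\hat C_n-C_n=\hat P_n(\hat V_{n+1}-V_{n+1})+\hat P_nR_n$$
and all dates share the same paths, induction gives
$$\|\hat C_n-C_n\|_N\le\sum_{j\ge n}\|\hat P_jR_j\|_N. \tag{13}$$
For a random variable $Z$ defined on the paths, let $u_j(Z)$ be the sample mean of $\varphi_jZ$. On $\Omega$,
$$\delta_n\le\sqrt2\,\|\hat C_n-C_n\|_N,\qquad \|\hat P_jZ\|_N^2=u_j(Z)^\top\hat G_j^{-1}u_j(Z)\le2|u_j(Z)|^2. \tag{14}$$

Split $R_j=R'+R''$, where $R'=R_j\mathbf 1\{\kappa_j\le N\}$. First, $\mathsf E\|\hat P_jR''\|_N^2\le\mathsf ER''^2$. Second, $\mathsf E[\varphi_jR_j]=0$, so Bessel's inequality gives
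$$\mathsf E|u_j(R')|^2\le\frac{\mathsf E[R'^2\kappa_j]}N+|\mathsf E[\varphi_jR'']|^2\le\mathsf E\big[R_j^2\min\{1,\kappa_j/N\}\big].$$
Combining these bounds with (13) and (14) proves (b), with constant $\sqrt2(1+\sqrt2)<4$.

(c) For least squares put $u_j=u_j(R_j)$. Then (13) and (14) give $\Delta\le2\sum_j|u_j|$ on $\Omega$.

For quasi-regression put $u_j=u_j(V_{j+1})-\mathsf E[\varphi_jV_{j+1}]$, computed from the paths of date $j$. By (12), $\delta_n\le|u_n|+\Lambda_n\delta_{n+1}$, where $\Lambda_n$ is the sample mean of $\sqrt{\kappa_n\kappa_{n+1}}$. Since $\mathsf E\Lambda_n\le K+1$, all the $\Lambda_n$ are at most $(K+1)^2$ outside an event of probability $m/(K+1)$. Outside that event, $\Delta\le(K+1)^{2m}\sum_j|u_j|$.

For independent copies $Z_i$ of a random vector $Z$, symmetrization gives
$$\mathsf E\Big|\sum_i(Z_i-\mathsf EZ)\Big|^p\le2^p\,\mathsf E\Big(\sum_i|Z_i|^2\Big)^{p/2}\le4N\,\mathsf E|Z|^p .$$
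So in both cases $\mathsf E|u_j|^p\le4N^{1-p}\mathsf E[U_j^p\kappa_j^{p/2}]$. Markov's inequality completes the proof. $\square$

PROOF OF LEMMA 4. Fix $n<m$, choose $c'\in(c_0,c)$ and put $T=e^{c'a}$. We have $\gamma_n\le\gamma_{m-1}$ and
$$\gamma_{m-1}(1+\theta)/\theta\to c_0\qquad\text{as }\theta\downarrow0. \tag{15}$$
For small $\theta$, Lemma 1 therefore gives $\mathsf E[\kappa_n;\kappa_n>T]\le T^{-\theta}\mathsf E\kappa_n^{1+\theta}\to0$. So for large $K$ the matrix $\varphi_n\varphi_n^\top\mathbf 1\{\kappa_n\le T\}$ has norm at most $T$, and its mean has all eigenvalues at least $3/4$.

The matrix Chernoff bound ([17], Theorem 1.1) concerns a sum of independent positive semidefinite matrices of order $K+1$ and norm at most $T$. If the mean of the sum has least eigenvalue $\mu$, then the sum has an eigenvalue at most $(1-\delta)\mu$ with probability at most $(K+1)e^{-\delta^2\mu/(2T)}$. Taking $\delta=1/3$ gives
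$$\mathsf P(\Omega^c)\le m(K+1)e^{-N/(24T)} .$$

We next show that, in operator norm,
$$\mathsf E\|\hat G_n^{-1}\|^4\le e^{DK^2}. \tag{16}$$
Divide the sample into $\lfloor N/(K+1)\rfloor$ disjoint blocks of $K+1$ points. For a block $x_0,\dots,x_K$ with Lagrange polynomials $L_i$, put $\Xi=\sum_i\|L_i\|_n^2$. Every polynomial $f$ of degree at most $K$ satisfies $\|f\|_n^2\le\Xi\sum_if(x_i)^2$. Hence $\|\hat G_n^{-1}\|\le N\min\Xi$, the minimum being over the blocks. Moreover,
$$|L_i(s)|\le(1+|s|)^K\prod_{j\ne i}\frac{1+|x_j|}{|x_i-x_j|}.$$
With $\eta=1/(4K)$, Hölder's inequality gives
$$\mathsf E\,\Xi^\eta\le(K+1)\big(\mathsf E(1+|S_n|)^{2K}\big)^\eta\ \mathsf E\Big(\frac{1+|x_1|}{|x_0-x_1|}\Big)^{1/2}\le e^{DK}.$$
The last expectation is finite because $S_n$ has a bounded density and a finite mean. Put $B=e^{DK/\eta}=e^{4DK^2}$. For $y\ge1$ and large $K$, independence of the blocks gives
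$$\mathsf P(\min\Xi>By)\le y^{-\eta\lfloor N/(K+1)\rfloor}\le y^{-8}.$$
Thus $\mathsf E(\min\Xi)^4\le2B^4$, and (16) follows because $\log N=O(K^2)$.

By (13), $\Delta^2\le\max_n\|\hat G_n^{-1}\|\,(\sum_j\|R_j\|_N)^2$, and $\mathsf E\|R_j\|_N^4\le\mathsf EU_j^4$. Hölder's inequality with exponents $4,2,4$ now gives
$$\mathsf E[\Delta^2;\Omega^c]\le De^{DK^2}\max_j(\mathsf EU_j^4)^{1/2}\,\mathsf P(\Omega^c)^{1/4}.$$
Any $\varepsilon\in(0,c-c')$ therefore has the required properties. $\square$

PROOF OF THEOREM 5. For divergence, take $h_n=0$ for $n<m$ and take $h_m$ from Lemma 3. These payoffs satisfy (H1)–(H2), and $\hat C_{m-1}$ is the single-period estimate. The argument of Section 3.3 applies.

For convergence, let $1\le p\le2$, $0<\theta\le1$ and $s=p/2+\theta\ge1$. We show that, uniformly over the class and over $n<m$,
$$\mathsf E[U_n^p\kappa_n^\theta]\le e^{a\Gamma(p,\theta)+o(a)}. \tag{17}$$
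The martingale property of the basis gives
$$|\psi_{m-1}(S_{m-1})|\le\mathsf E[\bar h(S_m)\mid S_{m-1}].$$
By Jensen's inequality and Lemma 1,
$$\mathsf E[|\psi_{m-1}|^p\kappa_{m-1}^\theta]\le\mathsf E[\bar h(S_m)^p\kappa_{m-1}^\theta]\le e^{a\Gamma(p,\theta)+o(a)}. \tag{18}$$
Since $|C_{m-1}|\le|\psi_{m-1}|$ by (H1), this proves (17) for $n=m-1$.

For $n<m-1$, put $M^2=\mathsf E|\psi_{m-1}|^2$. The norms $\|\psi_{jk}\|_j$ are nondecreasing in $j$. So (H1), (H2) and (12) give $|h_j|\le M\sqrt{\kappa_j}$ and $\|C_j\|_j^2\le mM^2$ for all $j<m$. Therefore $U_n\le\sqrt m\,M(\sqrt{\kappa_n}+\sqrt{\kappa_{n+1}})$, and by Hölder's inequality,
$$\mathsf E[U_n^p\kappa_n^\theta]\le DM^p\max_{j<m}\mathsf E\kappa_j^s .$$
In the normal setting, $M^2=K+1$, and $\mathsf E\kappa_j^s$ equals the left side of (18) for every $j$. In the lognormal setting, Lemma 1 bounds the right side by $e^{a\gamma+o(a)}$, where
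$$\gamma=\{p/2+2s(s-1)\}t_{m-1}=\{\tfrac12p(p-1)+2\theta(p+\theta-1)\}t_{m-1}.$$
By (7), $\gamma\le\Gamma(p,\theta)$. This proves (17). The same pointwise bounds give $\mathsf EU_n^4\le e^{Da}$.

Suppose that $c>c_Q$. Since $\gamma_{m-1}(2)\le c_Q$, we have $\mathsf E[\kappa_j\kappa_{j+1}]/N\to0$ for $j\le m-2$. Theorem 4(a) and (17), with $(p,\theta)=(2,1)$, give convergence of quasi-regression.

Suppose that $c>c_L$. Choose $\theta$ with $\Gamma(2,\theta)<c\theta$, and use $\min\{1,\kappa_j/N\}\le(\kappa_j/N)^\theta$ in Theorem 4(b). Then (17) gives $\mathsf E[\Delta^2;\Omega]\to0$. Since $c_L>c_0$, Lemma 4 gives $\mathsf E[\Delta^2;\Omega^c]\to0$.

Suppose that $c>c_P$. Choose $p$ with $\Gamma(p,p/2)<c(p-1)$. Since $c_P>c_0$, Theorem 4(c), (17) and Lemma 4 give convergence in probability. $\square$

PROOF OF COROLLARY 1. Put $M=\max_{n\ge2}(\mathsf Eh_n^4)^{1/2}$ and $L=\max_{j<m}\mathsf E\kappa_j^2$. By (12), $\|C_n\|_n^2\le mM$. Hence $\mathsf EU_n^4\le DM^2L$ and $\mathsf E[U_n^2\kappa_n]\le DML$.

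In the normal setting, $\psi_{nK}^2\le\kappa_n$, so Lemma 1 gives $M\le(3\bar\rho)^Ke^{o(K)}$ and $L\le9^Ke^{o(K)}$. In the lognormal setting, $\mathsf E\psi_{nK}^4=e^{6K^2t_n}$, so $M\le e^{3t_ma+o(a)}$ and $L\le e^{4t_{m-1}a+o(a)}$. Under the stated conditions, $ML/N\to0$, $L/N\to0$ and $c>c_0$. Theorem 4(a), Theorem 4(b) and Lemma 4 complete the proof. $\square$

PROOF OF THEOREM 6. (a) By (12), the norms $\|C_n\|_n$ are bounded, so $C_n^2\le D\kappa_n$. For $\theta\le1/2$, the Cauchy–Schwarz inequality gives $\mathsf E[h_{n+1}^2\kappa_n^\theta]\le D(K+1)^\theta$. Hence
$$\mathsf E\big[R_n^2\min\{1,\kappa_n/N\}\big]\le N^{-\theta}e^{a\gamma_{m-1}(1+\theta)+o(a)} .$$
By (15), this tends to zero for small $\theta$. Since $\mathsf EU_n^4\le e^{Da}$, Theorem 4(b) and Lemma 4 apply.

For (b) and (c), we work at date $m-1$. Write $t=t_{m-1}$, $\tau=t_m-t$ and $X_i=S_{m-1}^{(i)}$. The event
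$$\mathcal E=\{\max_i|W^{(i)}(t)|\le\sqrt{2t\log N}\}$$
has probability tending to one.

(b) There are two bounded sets of values of $W(t_m)$, each of positive measure, on which the values of the payoff are separated by a positive gap. On $\mathcal E$, each set has conditional probability at least $N^{-2t/\tau}/D$ given $X_i$. So $\mathsf{Var}[Y_i\mid X_i]\ge N^{-2t/\tau}/D$. Since $\sum_i|w_i|^2=\operatorname{tr}(N\hat G_{m-1})^{-1}$, (2) gives
$$\mathsf E\Delta^2\ge D^{-1}N^{-1-2t/\tau}\,\mathsf E[\|\hat G_{m-1}^{-1}\|;\mathcal E].$$
Take $f(s)=s^K$. Then $\|\hat G_{m-1}^{-1}\|\ge\|f\|_{m-1}^2/\|f\|_N^2$. On $\mathcal E$ this ratio is at least
$$\frac{K!}{(2\log N)^K}\ge e^{-a\log(2ec)-o(a)}\qquad\text{or}\qquad e^{a(2t-2\sqrt{2tc})-o(a)}$$
in the normal and lognormal settings, respectively. For small $c$, the coefficient of $a$ exceeds $c(1+2t/\tau)$. This proves (b).

(c) Write $c=2t\alpha^2$ with $0<\alpha<1$, and let $\bar C=\mathsf E[\hat C_{m-1}\mid X_1,\dots,X_N]$. Since $\|C_{m-1}\|_{m-1}\le1$, Jensen's inequality reduces the claim to showing that $\|\bar C\|_{m-1}\to\infty$ in probability.

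The polynomial $\bar C$ is the least-squares fit to the function $x\mapsto\mathsf E[(1+xZ)^{-1}]$, where $Z=S_m/S_{m-1}$. By Cramer's rule and the Cauchy–Binet formula, a least-squares fit is an average of the interpolating polynomials on the subsets $A$ of $K+1$ sample points. The weights $v_A$ are proportional to the squared Vandermonde determinants.

The interpolant of $(1+xz)^{-1}$ on $A$ has leading coefficient $(-z)^K\prod_{i\in A}(1+zX_i)^{-1}$. Its sign does not depend on $z>0$ or on $A$. For $z\ge1$ its modulus is at least $z^{-1}\prod_{i\in A}(1+X_i)^{-1}$. So the leading coefficient $b$ of $\bar C$ satisfies
$$|b|\ge D^{-1}\sum_Av_A\prod_{i\in A}(1+X_i)^{-1}=D^{-1}\prod_{j=0}^K\lambda_j .$$
Here $\lambda_0\ge\dots\ge\lambda_K$ are the eigenvalues of the form $\sum_if(X_i)^2/(1+X_i)$ relative to the form $\sum_if(X_i)^2$, on polynomials of degree at most $K$. The equality is another application of the Cauchy–Binet formula.

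On $\mathcal E$, every $\lambda_j$ is at least $1/(1+\max_iX_i)\ge e^{-2t\alpha K-o(K)}$. For small $j$ we need more. The minimax principle and the Cauchy–Schwarz inequality give
$$\lambda_j\ge\min_{\deg f\le j}\frac{\sum_if(X_i)^2}{\sum_i(1+X_i)f(X_i)^2}. \tag{19}$$
Fix $0<\alpha'<\alpha$ and put $J=\lfloor\alpha'K\rfloor$. Then $(\log N)/J^2$ has a limit greater than $2t$. By Lemma 4 with $J$ in place of $K$, with probability tending to one the numerator in (19) is at least $N\|f\|_{m-1}^2/2$ for all $f$ of degree at most $J$.

Let $\kappa^{(j)}$ be the function $\kappa_{m-1}$ for degree $j$. The denominator in (19) is at most $\|f\|_{m-1}^2\sum_i(1+X_i)\kappa^{(j)}(X_i)$. By (4), $\mathsf E[(1+X_1)\kappa^{(j)}(X_1)]\le DKe^{2jt}$. Markov's inequality and a union bound now show that, with probability tending to one,
$$\lambda_j\ge(DK^3e^{2jt})^{-1}\qquad\text{for all }j\le J.$$

Finally, (4) gives $\|\bar C\|_{m-1}\ge|b|\,e^{K^2t-Kt/2}/D$. With probability tending to one, therefore,
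$$\log\|\bar C\|_{m-1}\ge tK^2\{1-\alpha'^2-2\alpha(1-\alpha')\}-o(K^2).$$
As $\alpha'\uparrow\alpha$, the expression in braces tends to $(1-\alpha)^2>0$. $\square$

**7. Concluding remarks.** The three regions in Lemma 2 explain why the constants differ. The variance of quasi-regression counts every path, however rare. Least squares limits the weight of any one observation, so only regions where the payoff has large second moment matter. Convergence in probability further discards regions that the sample is unlikely to visit.

The results concern the estimated continuation functions and their projected targets $C_n$. They do not address the approximation error of the basis, and divergence of $\Delta$ need not imply divergence of the price. The method of Longstaff and Schwartz coincides with least squares at the last regression, so our divergence results for least squares apply to it. We have not proved matching convergence results at its earlier dates, where it regresses realized cash flows. Nor have we found the critical constant for a fixed payoff in the normal setting, which Theorem 6 only confines to the range from $c_1$ to $2$.
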